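# A one-multiplier proof of scattering for the radial defocusing cubic wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dodson proved that radial solutions of $u_{tt}-\Delta u+u^3=0$ on $\mathbb R^{1+3}$ are global and scatter, first for data in a weighted $\dot H^{1/2+\epsilon}\times\dot H^{-1/2+\epsilon}$ space and later for data in $\dot H^{1/2}\times\dot H^{-1/2}$. We prove both theorems with one integration by parts. We subtract the free wave and apply to the remainder a multiplier whose weight is built from that free wave. The proof gives an explicit bound for the spacetime norm.

## 1. Introduction

We study real-valued solutions of

$$u_{tt}-\Delta u+u^3=0\quad\text{on }\mathbb R\times\mathbb R^3,\qquad (u,u_t)|_{t=0}=(u_0,u_1). \tag{1}$$

The Fourier transform is unitary. The space $\dot H^s$ consists of the tempered distributions $f$ with $\hat f\in L^1_{\rm loc}$ and $\|f\|_{\dot H^s}=\||\xi|^s\hat f\|_{L^2}<\infty$. Let $\mathcal H$ be the Hilbert space $\dot H^{1/2}(\mathbb R^3)\times\dot H^{-1/2}(\mathbb R^3)$. Write $\vec u=(u,u_t)$, and let $S(t)$ be the free wave group, which is unitary on $\mathcal H$.

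A *solution* on an interval $I$ satisfies Duhamel's formula, with $\vec u\in C(I;\mathcal H)$ and $u\in L^4(J\times\mathbb R^3)$ for every compact $J\subset I$. A global solution *scatters* if $S(-t)\vec u(t)$ has limits in $\mathcal H$ as $t\to\pm\infty$.

Our goal is the main theorem of [D1]. Radial symmetry is the standing hypothesis of that paper, and we include it in the statement.

**Theorem 1.** *Let $\epsilon>0$, and let $u_0,u_1$ be radial with*

$$\|u_0\|_{\dot H^{1/2+\epsilon}}+\||x|^{2\epsilon}u_0\|_{\dot H^{1/2+\epsilon}}\le A,\qquad \|u_1\|_{\dot H^{-1/2+\epsilon}}+\||x|^{2\epsilon}u_1\|_{\dot H^{-1/2+\epsilon}}\le A .$$

*Then (1) has a unique global solution. It scatters, and $\iint_{\mathbb R\times\mathbb R^3}u^4\,dx\,dt\le C(A,\epsilon)$.*

The two inequalities are used only to bound the data in $\mathcal H$ (Section 5). We prove the following stronger statement directly.

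**Theorem 2.** *Let $(u_0,u_1)\in\mathcal H$ be radial, with norm $M$. Then (1) has a unique global solution. It scatters, and for an absolute constant $C$,*

$$\iint_{\mathbb R\times\mathbb R^3}u^4\,dx\,dt\le C\big(M^4+M^6e^{64M^2}\big). \tag{2}$$

*The solution depends on the data in a Lipschitz way on bounded sets of radial data.*

### Previous results

Lindblad and Sogge [LS] proved local well-posedness and small-data scattering in $\mathcal H$. Dodson and Lawrie [DL] proved scattering for radial solutions that stay bounded in $\mathcal H$. Shen [S1] proved scattering for radial data of finite weighted energy, using hyperbolic coordinates.

Dodson's proof of Theorem 1 combines these coordinates with an earlier global existence theorem [D0], the I-method, long-time Strichartz estimates and an almost Morawetz estimate. He later treated radial data in a critical Besov space [D2], and obtained polynomial bounds for such data [D4].

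The strongest previous result is [D3]. It is Theorem 2 with an unspecified function of $M$ on the right of (2); see also the recent account in [X]. Its proof has three stages:

1. Fourier truncation, with Morawetz and local energy estimates, gives global existence.
2. A second truncation argument, in hyperbolic coordinates, gives scattering.
3. A profile decomposition makes the bound depend only on $M$.

The analogue in dimensions $d\ge4$ [D5] uses the conformal energy, and still needs Fourier truncation and a profile decomposition.

### What is new

The proof is new, and so, to my knowledge, is the explicit bound (2). The single identity (8) below replaces all three stages. The nonlinear estimate needs no frequency decomposition, conformal transformation, bootstrap or compactness argument.

The multiplier has the form $m\,r(\partial_t+\partial_r)$, and its ingredients have a history.

- The field $r(\partial_t+\partial_r)$ is the case $p=1$ of the $r^p$ method of Dafermos and Rodnianski [DR]. Yang [Y] applied that method to defocusing equations. Shen [S2] proved scattering for (1), without symmetry, for data in $\mathcal H$ of finite $|x|$-weighted energy.
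- The bounded factor $m$ is a ghost weight in the sense of Alinhac [A]. Ghost weights have been combined with $r^p$ weights before; see [AMW] and its references.
- Weighting fluxes through light cones by a profile of the free wave is the idea behind Bringmann's interaction flux estimate [B].

The new step is to build $m$, in both null directions, from the density of the $\dot H^{1/2}$ norm of the free wave. The dangerous error term is then absorbed pointwise, for data of any size.

### Standard facts used

Besides elementary Fourier analysis and Sobolev's inequality, we use two classical facts.

**(F1) Smooth solutions** [J]. For $u_0,u_1\in C_c^\infty(\mathbb R^3)$, problem (1) has a unique global smooth solution. It is supported in a set $\{|x|\le R+|t|\}$, and it is radial if the data are.

(Conservation of energy bounds $\|u\|_{L^6}$. Since $\|\nabla(u^3)\|_{L^2}\lesssim\|u\|_{L^6}^2\|u\|_{\dot H^2}$, Gronwall's inequality then prevents blow-up.)

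**(F2) Strichartz's inequality** [St, LS]. If $\phi_{tt}-\Delta\phi=G$ on an interval $I\ni t_0$, then

$$\|\phi\|_{X(I)}:=\|\phi\|_{L^4(I\times\mathbb R^3)}+\sup_{t\in I}\|\vec\phi(t)\|_{\mathcal H}\le C\big(\|\vec\phi(t_0)\|_{\mathcal H}+\|G\|_{L^{4/3}(I\times\mathbb R^3)}\big),$$

with $C$ independent of $I$.

## 2. The free wave

In Sections 2 and 3 the data are radial and lie in $C_c^\infty(\mathbb R^3)$, and $M=\|(u_0,u_1)\|_{\mathcal H}$. Regard $u_0,u_1$ as smooth even functions on $\mathbb R$, and set

$$F(s)=\tfrac12\,s\,u_0(s)+\tfrac12\int_{-\infty}^s y\,u_1(y)\,dy,\qquad z(t,r)=F(t+r)-F(t-r).$$

The first term of $F$ is odd, the second is even, and both lie in $C_c^\infty(\mathbb R)$. Hence

$$z_{tt}=z_{rr},\qquad z(t,0)=0,\qquad (z,z_t)|_{t=0}=(ru_0,ru_1).$$

Thus $z/r$ is the free wave with data $(u_0,u_1)$.

For a radial function $f$ on $\mathbb R^3$, the one-dimensional Fourier transform of $sf(s)$ is $-i\xi\hat f(|\xi|)$. Therefore $\|f\|_{\dot H^\sigma(\mathbb R^3)}^2=2\pi\|sf\|_{\dot H^\sigma(\mathbb R)}^2$. Since odd and even functions are orthogonal, we get $\|F\|_{\dot H^{1/2}(\mathbb R)}^2=M^2/(8\pi)$.

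Define

$$Q(s,y)=\frac{F(s)-F(y)}{s-y},\qquad h(s)=\int_{\mathbb R}Q(s,y)^2\,dy .$$

The function $h\ge0$ is continuous, by dominated convergence.

**Lemma 3.** *We have*

$$\int_{\mathbb R}h(s)\,ds=\frac{M^2}{4}, \tag{3}$$

$$z(t,r)^2\le 2r\,\big(h(t+r)+h(t-r)\big)\qquad(r>0), \tag{4}$$

$$\int_0^\infty\!\!\int_{\mathbb R}\frac{z^p}{r^2}\,dt\,dr\le CM^p\qquad(p=4,6). \tag{5}$$

Inequality (4) is a fractional form of Hajłasz's pointwise inequality [H].

*Proof.* By Plancherel's theorem,

$$\int h=\iint\frac{|e^{iy\xi}-1|^2}{y^2}\,|\hat F(\xi)|^2\,dy\,d\xi=2\pi\int|\xi|\,|\hat F(\xi)|^2\,d\xi=\frac{M^2}{4}.$$

For (4), let $\alpha=t+r$, $\beta=t-r$ and $\beta<y<\alpha$. Then

$$z=(\alpha-y)\,Q(\alpha,y)+(y-\beta)\,Q(\beta,y).$$

By Cauchy–Schwarz, $z^2\le 4r^2\big(Q(\alpha,y)^2+Q(\beta,y)^2\big)$. Averaging over $y\in(\beta,\alpha)$, an interval of length $2r$, gives (4).

For (5), note that the Fourier transform of $z$ in $t$ is $2i\sin(r\xi)\hat F(\xi)$. The Sobolev embedding $\dot H^{1/2-1/p}(\mathbb R)\subset L^p(\mathbb R)$ gives

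$$\|z(\cdot,r)\|_{L^p}^2\le C\int|\xi|^{1-2/p}\sin^2(r\xi)\,|\hat F(\xi)|^2\,d\xi .$$

Take the norm of both sides in $L^{p/2}((0,\infty),r^{-2}dr)$ and use Minkowski's inequality. By scaling, the norm of $\sin^2(r\xi)$ in this space is $c_p|\xi|^{2/p}$ with $c_p<\infty$. The right side is therefore at most $C\|F\|_{\dot H^{1/2}}^2$, which proves (5). ∎

## 3. The a priori estimate

**Proposition 4.** *For radial $C_c^\infty$ data, the solution given by (F1) satisfies (2).*

*Proof.* Let $L=\partial_t+\partial_r$ and $\underline L=\partial_t-\partial_r$, and put $v=ru-z$. The function $v$ is smooth on $r\ge0$, and has bounded support on bounded time intervals. It satisfies

$$\underline LLv=-\frac{(v+z)^3}{r^2},\qquad v(t,0)=0,\qquad v(0,r)=v_t(0,r)=0. \tag{6}$$

Let $K=128$, and define

$$m=\exp\Big(-K\int_{-\infty}^{t+r}h-K\int_{-\infty}^{t-r}h\Big),$$

$$a=1+2Kr\,h(t+r),\qquad b=1+2Kr\,h(t-r).$$

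Then $m$ is $C^1$, and (3) and (4) give

$$e^{-64M^2}\le m\le1,\qquad a,b\ge1,\qquad Kz^2\le ab. \tag{7}$$

Direct differentiation gives $\underline L(rm)=-bm$ and $L(m/r)=-am/r^2$. So multiplying the equation in (6) by $rm\,Lv$ yields

$$\underline L\Big(\frac{rm(Lv)^2}{2}\Big)+L\Big(\frac{mv^4}{4r}\Big)+\frac{bm(Lv)^2}{2}+\frac{amv^4}{4r^2}=m\,Lv\;\frac{v^3-(v+z)^3}{r}. \tag{8}$$

We have $|(v+z)^3-v^3|=|z|\,|3v^2+3vz+z^2|\le4|z|(v^2+z^2)$. By the inequality $XY\le \frac b2X^2+\frac1{2b}Y^2$ and then by (7), the right side of (8) is at most

$$\frac{bm(Lv)^2}{2}+\frac{16\,mz^2(v^4+z^4)}{b\,r^2}\;\le\;\frac{bm(Lv)^2}{2}+\frac{amv^4}{8r^2}+\frac{16z^6}{r^2}.$$

Therefore

$$\underline L\Big(\frac{rm(Lv)^2}{2}\Big)+L\Big(\frac{mv^4}{4r}\Big)+\frac{amv^4}{8r^2}\le\frac{16z^6}{r^2}.$$

Integrate over $0<t<T$, $r>0$. The two expressions in parentheses vanish at $t=0$ and for large $r$. They vanish at $r=0$ because $v=O(r)$. They are nonnegative at $t=T$. Since $am\ge e^{-64M^2}$, we obtain from (5)

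$$\int_0^T\!\!\int_0^\infty\frac{v^4}{r^2}\,dr\,dt\le128\,e^{64M^2}\int_0^T\!\!\int_0^\infty\frac{z^6}{r^2}\,dr\,dt\le CM^6e^{64M^2}.$$

Finally,

$$\int_{\mathbb R^3}u^4\,dx=4\pi\int_0^\infty\frac{(v+z)^4}{r^2}\,dr\le32\pi\int_0^\infty\frac{v^4+z^4}{r^2}\,dr .$$

Use (5) with $p=4$ and let $T\to\infty$. This bounds the integral over $t>0$. For $t<0$, apply the same bound to $u(-t,x)$. ∎

## 4. Proof of Theorem 2

What remains is the usual density argument. Let $u,\tilde u$ be solutions on an interval $I\ni0$, both with $L^4(I\times\mathbb R^3)$ norm at most $B$. Let $\eta>0$ be a small absolute constant. Cut $I$ at $0$ and at further points into $O(1+B^4)$ intervals, on each of which both $L^4$ norms are at most $\eta$. On each piece, Hölder's inequality gives

$$\|u^3-\tilde u^3\|_{L^{4/3}}\le3\eta^2\|u-\tilde u\|_{L^4}.$$

When (F2) is applied to $u-\tilde u$, this term is absorbed by the left side. Iterating over the pieces gives

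$$\|u-\tilde u\|_{X(I)}\le C(B)\,\|\vec u(0)-\vec{\tilde u}(0)\|_{\mathcal H}. \tag{9}$$

Applied on compact intervals, (9) proves uniqueness.

Given radial data in $\mathcal H$, choose radial $C_c^\infty$ data converging to them in $\mathcal H$. By Proposition 4, the corresponding solutions $u^{(n)}$ are bounded in $L^4(\mathbb R\times\mathbb R^3)$. By (9), they converge in $X(\mathbb R)$ to some $u$. Then $(u^{(n)})^3\to u^3$ in $L^{4/3}$, so (F2) lets us pass to the limit in Duhamel's formula. Thus $u$ is a global solution with the given data, and it satisfies (2). Lipschitz dependence follows from (2) and (9).

Finally, apply (F2) to the difference between $u$ and the free wave with the same data at time $t_1$. For $t_1<t_2$ this gives

$$\|S(-t_2)\vec u(t_2)-S(-t_1)\vec u(t_1)\|_{\mathcal H}\le C\|u\|_{L^4([t_1,t_2]\times\mathbb R^3)}^3 .$$

The right side tends to $0$ as $t_1,t_2\to+\infty$, and as $t_1,t_2\to-\infty$. Hence $u$ scatters. ∎

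## 5. Proof of Theorem 1

The next lemma shows that the data of Theorem 1 satisfy $\|(u_0,u_1)\|_{\mathcal H}\le C_\epsilon A$. Theorem 2 then gives Theorem 1, with

$$C(A,\epsilon)=C_\epsilon A^4\exp(C_\epsilon A^2).$$

**Lemma 5.** *Let $\sigma=\pm\frac12$, $\epsilon>0$ and $s=\sigma+\epsilon$. Suppose that $f$ and $g=|x|^{2\epsilon}f$ satisfy $\|f\|_{\dot H^s(\mathbb R^3)}+\|g\|_{\dot H^s(\mathbb R^3)}\le A$. Then $\|f\|_{\dot H^\sigma}\le C_\epsilon A$.*

*Proof.* Constants may depend on $\epsilon$ and on the cutoff functions. For $q\in\dot H^s$, let $q_{\rm lo}$ and $q_{\rm hi}$ be the parts of $q$ with frequencies $|\xi|\le1$ and $|\xi|>1$.

*Case $s<3/2$ (this covers every $\epsilon<1$).* By Cauchy–Schwarz and $\sigma<s$,

$$\|\hat q_{\rm lo}\|_{L^1}+\|q_{\rm hi}\|_{H^\sigma}\lesssim\|q\|_{\dot H^s}.$$

The first term bounds $q_{\rm lo}$ and $\nabla q_{\rm lo}$ in $L^\infty$. So $\|\chi q\|_{H^\sigma}\lesssim\|q\|_{\dot H^s}$ for each $\chi\in C_c^\infty$. For distributions supported in a fixed ball, the $H^\sigma$ norm bounds the Fourier transform pointwise on $|\xi|\le1$, and hence controls the $\dot H^\sigma$ norm. Thus $\|\chi q\|_{\dot H^\sigma}\lesssim\|q\|_{\dot H^s}$. By scaling,

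$$\|\chi(\cdot/R)\,q\|_{\dot H^\sigma}\lesssim R^{\epsilon}\|q\|_{\dot H^s}.$$

Take a partition of unity $1=\chi_0(x)+\sum_{j\ge1}\chi_1(2^{-j}x)$, with $\chi_0\in C_c^\infty(\mathbb R^3)$ and $\chi_1\in C_c^\infty(\mathbb R^3\setminus\{0\})$. Put $\chi=|x|^{-2\epsilon}\chi_1$. Then

$$f=\chi_0f+\sum_{j\ge1}2^{-2j\epsilon}\chi(2^{-j}\cdot)\,g,$$

and so $\|f\|_{\dot H^\sigma}\lesssim A\sum_{j\ge0}2^{-j\epsilon}\lesssim A$.

*Case $s\ge3/2$.* Let $k=\lfloor s-\frac32\rfloor$, and fix $\theta$ with $s-\frac32<\theta<\min(k+1,s-1)$. Let $P_q$ be the Taylor polynomial of $q_{\rm lo}$ of degree $k$ at $0$. Since $|e^{iy}-\sum_{j\le k}(iy)^j/j!|\lesssim|y|^\theta$, Cauchy–Schwarz gives $|q_{\rm lo}-P_q|\lesssim|x|^\theta\|q\|_{\dot H^s}$. Hence

$$\|q-P_q\|_{L^2(|x|\le R)}\lesssim R^{\theta+3/2}\|q\|_{\dot H^s}\qquad(R\ge1). \tag{10}$$

Taking $R=1$ and $q=f,g$, we get $\||x|^{2\epsilon}P_f-P_g\|_{L^2(|x|\le1)}\lesssim A$. The left side is a norm on the finite-dimensional space of pairs of polynomials of degree at most $k$. Indeed, $2\epsilon>k$, so $|x|^{2\epsilon}P=\tilde P$ forces $\tilde P=o(|x|^k)$ at $0$, and then $\tilde P=P=0$. The coefficients of $P_f$ and $P_g$ are therefore $O(A)$. Now (10) gives

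$$\|f\|_{L^2(|x|\le1)}\lesssim A,\qquad\|f\|_{L^2(R\le|x|\le2R)}\lesssim AR^{\gamma}\quad(R\ge1),$$

where $\gamma=\theta+\frac32-2\epsilon<\sigma+\frac12-\epsilon$. We sum over dyadic $R$.

- If $\sigma=\frac12$, then $\epsilon\ge1$ and $\gamma<0$. So $f$ has norm $O(A)$ in $L^2\cap\dot H^s\subset\dot H^{1/2}$.
- If $\sigma=-\frac12$, then $\epsilon\ge2$ and $\gamma<-2$. So $f$ has norm $O(A)$ in $L^1\cap L^2\subset\dot H^{-1/2}$. ∎
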